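\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{L_2(\M)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sbb}{\mathsf{b}}
\newcommand{\dl}{\delta_{\ell,\ell'}}

\title{A short proof of the characterization of\\ tight framelets on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang and Zhuang characterized, by five equivalent conditions, when a sequence of semi-discrete framelet systems on a compact Riemannian manifold consists of tight frames. We give a short proof of their theorem. After telescoping, the condition on the generators and quadrature rules says that the matrix of Fourier coefficients of the framelets has orthonormal columns. This matrix is therefore an isometry, and tightness follows. No double Fourier series and no interchange of limits are needed, and the same argument covers continuous framelets. The proof avoids a step of the original that is not valid as written. It also shows that negative quadrature weights, which the original statement admits, must enter the conditions through their absolute values.
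\end{abstract}

\section{Introduction and motivation}

A tight frame reconstructs a function from its coefficients without inverting an operator. On $\R^d$, tight wavelet frames are usually obtained from the unitary extension principle \cite{RS,DHRS}, which reduces tightness to identities for a filter bank. Han \cite{Han10,Han12} developed this theory for sequences of nonhomogeneous systems, one for each starting scale, where tightness is governed by a two-scale identity and a limit condition.

On a manifold, filtered expansions in an orthonormal basis take the place of dilates and translates. Frames of this kind were built on spheres by Narcowich, Petrushev and Ward \cite{NPW} and on metric measure spaces by Maggioni and Mhaskar \cite{MM}, and Dong \cite{Dong} associated them with filter banks. Wang and Zhuang \cite[Theorem~2.4]{WZ} then gave necessary and sufficient conditions for tightness when the centres of the framelets are the nodes of arbitrary quadrature rules. That theorem is the subject of this paper.

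The proof in \cite{WZ} treats four equivalences separately. Two are referred back to the continuous case. The central one expands the energy of an arbitrary function in a double Fourier series and passes to the limit entry by entry. Later work quotes the theorem \cite{WaZhu}, adapts the framework to finite graphs \cite{ZZWZ} or to polynomial-exact rules on the sphere \cite{LBOW,XZ}, or settles for nearly tight frames \cite{WuZ}. We know of no other proof for general quadrature rules.

The contributions of this paper are as follows.
\begin{enumerate}[(1)]
\item \emph{One argument for all the conditions.} A tight frame can be described by its reconstruction formula, by its energy identity, or by the orthonormality of the columns of its coefficient matrix. Conditions (ii), (iii) and (iv) of the theorem are these three descriptions, each telescoped. The only computation left is that of a matrix entry, which is a finite sum. The continuous characterization \cite[Theorem~2.1]{WZ} follows in the same way.

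\item \emph{No passage to the limit in a series.} In \cite{WZ} the limit conditions in (iii) and (iv) are asserted to be equivalent on their own. They are not (Example~\ref{ex:limit}), so that argument needs an additional uniform bound. Our proof needs no separate estimate, because a matrix with orthonormal columns has norm one.

\item \emph{Weights of either sign.} For nonnegative weights, Theorem~\ref{thm:main} is exactly \cite[Theorem~2.4]{WZ}. For negative weights the statement in \cite{WZ} is false (Example~\ref{ex:sign}). We prove the theorem for all real weights, with absolute values inserted in one definition, and we show that this change loses nothing (Proposition~\ref{prop:sign}).
\end{enumerate}

The ingredients are not new. The description of tight frames by isometries is classical, see \cite{HL,Chr}, and we include its proof. Telescoping is the standard device behind extension principles \cite{Han10,Han12,CG}, and \cite{WZ} uses it for (i)$\Longleftrightarrow$(ii). Our step (iv)$\Longleftrightarrow$(v) is the one in \cite{WZ}. The simplification lies in telescoping the matrix entries first and only then passing to arbitrary functions.

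Section~\ref{sec:main} contains the proofs of the two characterizations. Section~\ref{sec:ex}, on which they do not depend, discusses negative weights and gives the counterexamples. Section~\ref{sec:final} collects some final remarks.

\section{Tight framelets on manifolds}\label{sec:main}

We work in the setting of \cite{WZ}.
\begin{enumerate}[(1)]
\item $\M$ is a compact Riemannian manifold with a probability measure $\mu$. The inner product of the complex space $\LL$ is linear in its first argument.
\item $\{u_\ell\}_{\ell\ge0}$ is an orthonormal basis of $\LL$ consisting of everywhere defined functions, with $u_0\equiv1$. The numbers $0=\lambda_0\le\lambda_1\le\cdots$ tend to infinity.
\item The generators $\Psi=\{\alpha;\beta^1,\dots,\beta^r\}\subset L_1(\R)$ and the filter bank $\{a;b^1,\dots,b^r\}\subset l_1(\Z)$ satisfy
\begin{equation}\label{eq:ref}
\wh\alpha(2\xi)=\wh a(\xi)\wh\alpha(\xi),\qquad
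\wh{\beta^n}(2\xi)=\wh{b^n}(\xi)\wh\alpha(\xi),\qquad \xi\in\R,\ n=1,\dots,r,
\end{equation}
where the hat denotes the Fourier transform of a generator or the Fourier series of a filter.
\end{enumerate}

Fix $J_0\in\Z$. For a function $h$ on $\R$ let $[h]_j(\ell,\ell'):=\overline{h(2^{-j}\lambda_\ell)}\,h(2^{-j}\lambda_{\ell'})$, and put
\[
A_j:=[\wh\alpha]_j,\qquad B_j:=\sum_{n=1}^r[\wh{\beta^n}]_j,\qquad
\sa_j:=[\wh a]_j,\qquad \sbb_j:=\sum_{n=1}^r[\wh{b^n}]_j.
\]
These are scalar functions of the pair $(\ell,\ell')$, which we usually suppress. All their products and limits are pointwise. By \eqref{eq:ref},
\begin{equation}\label{eq:AB}
A_{j-1}=\sa_jA_j,\qquad B_{j-1}=\sbb_jA_j.
\end{equation}

\subsection{Tight frames and orthonormal columns}

Families of functions are countable and indexed, so repetitions count. A series over a family is summed in any fixed order, possibly block by block, and an identity involving a series includes its convergence. As in \cite{WZ}, \emph{tight} means tight with frame bound one.

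\begin{lemma}\label{lem:col}
For a family $X$ in $\LL$, the following are equivalent.
\begin{enumerate}[{\rm(a)}]
\item $f=\sum_{g\in X}\ip fg g$ for all $f\in\LL$.
\item $\|f\|^2=\sum_{g\in X}|\ip fg|^2$ for all $f\in\LL$.
\item $\sum_{g\in X}\ip{u_\ell}g\ip g{u_{\ell'}}=\dl$ for all $\ell,\ell'\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)$\Longrightarrow$(b). Take the inner product with $f$.

(b)$\Longrightarrow$(c). The map $f\mapsto(\ip fg)_{g\in X}$ is a linear isometry into $l_2(X)$, so it preserves inner products.

(c)$\Longrightarrow$(a). The columns $c_\ell:=(\ip{u_\ell}g)_{g\in X}$ lie in $l_2(X)$ by the case $\ell=\ell'$, and (c) says that they are orthonormal. Hence $Tu_\ell:=c_\ell$ defines an isometry $T:\LL\to l_2(X)$. Let $\{e_g\}$ be the standard basis of $l_2(X)$. Since $\ip{u_\ell}{T^*e_g}=\ip{c_\ell}{e_g}=\ip{u_\ell}g$ for every $\ell$, we have $T^*e_g=g$. Expanding $Tf$ in this basis gives, with unconditional convergence,
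\[
f=T^*Tf=\sum_{g\in X}\ip{Tf}{e_g}\,T^*e_g=\sum_{g\in X}\ip fg g.\qedhere
\]
\end{proof}

A family with these properties is a \emph{tight frame}. Now let $F_j$ and $G_j$, $j\ge J_0$, be families in $\LL$ for which
\begin{equation}\label{eq:PR}
P_jf:=\sum_{g\in F_j}\ip fg g,\qquad R_jf:=\sum_{g\in G_j}\ip fg g
\end{equation}
converge for every $f$. This is automatic for finite families.

\begin{lemma}\label{lem:tel}
The following are equivalent. Each is required for all $f\in\LL$, all $J,j\ge J_0$ and all $\ell,\ell'\ge0$, and limits are taken as $j\to\infty$.
\begin{enumerate}[{\rm(i)}]
\item $f=P_Jf+\sum_{j\ge J}R_jf$, that is, $X_J:=F_J\cup\bigcup_{j\ge J}G_j$ is a tight frame.
\item $\|P_jf-f\|\to0$ and $P_{j+1}f=P_jf+R_jf$.
\item $\ip{P_jf}f\to\|f\|^2$ and $\ip{P_{j+1}f}f=\ip{P_jf}f+\ip{R_jf}f$.
\item $\ip{P_ju_\ell}{u_{\ell'}}\to\dl$ and $\ip{P_{j+1}u_\ell}{u_{\ell'}}=\ip{P_ju_\ell}{u_{\ell'}}+\ip{R_ju_\ell}{u_{\ell'}}$.
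\end{enumerate}
\end{lemma}

\begin{proof}
For elements $x,p_j,q_j$ of any normed space,
\begin{equation}\label{eq:tel}
x=p_J+\sum_{j\ge J}q_j\quad\forall J\ge J_0
\qquad\Longleftrightarrow\qquad
p_j\to x\ \text{ and }\ p_{j+1}=p_j+q_j\quad\forall j\ge J_0.
\end{equation}
From left to right, subtract consecutive identities and note that $x-p_J$ is the tail of a convergent series. From right to left, $p_J+\sum_{j=J}^{m-1}q_j=p_m\to x$.

By \eqref{eq:tel}, statements (ii), (iii) and (iv) say respectively that (a), (b) and (c) of Lemma~\ref{lem:col} hold for every $X_J$. So each of them is equivalent to (i).
\end{proof}

\subsection{Continuous framelets}

The continuous framelets at scale $j$ centred at $y\in\M$ are
\begin{equation}\label{eq:cfr}
\varphi_{j,y}:=\sum_{\ell\ge0}\wh\alpha(2^{-j}\lambda_\ell)\,\overline{u_\ell(y)}\,u_\ell,\qquad
\psi^n_{j,y}:=\sum_{\ell\ge0}\wh{\beta^n}(2^{-j}\lambda_\ell)\,\overline{u_\ell(y)}\,u_\ell .
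\end{equation}
In this subsection we let
\begin{equation}\label{eq:cPR}
P_jf=\int_\M\ip f{\varphi_{j,y}}\varphi_{j,y}\,d\mu(y),\qquad
R_jf=\sum_{n=1}^r\int_\M\ip f{\psi^n_{j,y}}\psi^n_{j,y}\,d\mu(y),
\end{equation}
with the integrals understood weakly. The continuous system $\mathsf{CFS}_J(\Psi)$ consists of all $\varphi_{J,y}$ and all $\psi^n_{j,y}$ with $j\ge J$. It is called tight if $f=P_Jf+\sum_{j\ge J}R_jf$ for all $f\in\LL$.

\begin{theorem}[{\cite[Theorem~2.1]{WZ}}]\label{thm:cont}
Suppose that the functions \eqref{eq:cfr} belong to $\LL$ for all $y\in\M$ and $j\ge J_0$. Then the following are equivalent.
\begin{enumerate}[{\rm(i)}]
\item $\mathsf{CFS}_J(\Psi)$ is tight for every $J\ge J_0$.
\item The operators \eqref{eq:cPR} satisfy Lemma~{\rm\ref{lem:tel}(ii)}.
\item The operators \eqref{eq:cPR} satisfy Lemma~{\rm\ref{lem:tel}(iii)}.
\item At every pair $(\ell,\ell)$, $A_j\to1$ and $A_{j+1}=A_j+B_j$ for $j\ge J_0$.
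\item At every pair $(\ell,\ell)$, $A_j\to1$, and $\sa_j+\sbb_j=1$ whenever $j\ge J_0+1$ and $A_j\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $g_{j,\ell}:=\wh\alpha(2^{-j}\lambda_\ell)u_\ell$. Then $\ip f{\varphi_{j,y}}=\sum_\ell\ip f{g_{j,\ell}}u_\ell(y)$ for every $y$. As $\wh\alpha$ is bounded, this series also converges in $\LL$, and Parseval's identity gives
\[
\int_\M\ip f{\varphi_{j,y}}\ip{\varphi_{j,y}}h\,d\mu(y)=\sum_{\ell\ge0}\ip f{g_{j,\ell}}\ip{g_{j,\ell}}h,\qquad f,h\in\LL.
\]
So $P_j$ has the form \eqref{eq:PR} with $F_j=\{g_{j,\ell}\}_\ell$, and its matrix entries are $A_j\dl$. Likewise $R_j$ has this form with $G_j=\{\wh{\beta^n}(2^{-j}\lambda_\ell)u_\ell\}_{n,\ell}$ and entries $B_j\dl$. Lemma~\ref{lem:tel} gives the equivalence of (i)--(iv). Finally, (iv)$\Longleftrightarrow$(v) because $A_j-A_{j-1}-B_{j-1}=A_j(1-\sa_j-\sbb_j)$ by \eqref{eq:AB}.
\end{proof}

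\subsection{Semi-discrete framelets}

Let $\mathcal Q=\{Q_j\}_{j\ge J_0}$, where each quadrature rule $Q_j=\{(\omega_{j,k},x_{j,k})\}_{k=0}^{N_j}\subset\R\times\M$ is arbitrary. The semi-discrete framelets are
\begin{equation}\label{eq:fr}
\varphi_{j,k}:=\sqrt{\omega_{j,k}}\;\varphi_{j,x_{j,k}},\qquad
\psi^n_{j,k}:=\sqrt{\omega_{j+1,k}}\;\psi^n_{j,x_{j+1,k}},
\end{equation}
where the square root of a negative weight is imaginary. The system $\mathsf{FS}_J(\Psi,\mathcal Q)$ consists of all $\varphi_{J,k}$ and all $\psi^n_{j,k}$ with $j\ge J$. Define
\begin{equation}\label{eq:U}
U_j=U_j(\ell,\ell'):=\sum_{k=0}^{N_j}|\omega_{j,k}|\,u_\ell(x_{j,k})\,\overline{u_{\ell'}(x_{j,k})}.
\end{equation}
The absolute value in \eqref{eq:U} is our only departure from the statement in \cite{WZ}.

\begin{theorem}[{\cite[Theorem~2.4]{WZ}}]\label{thm:main}
Suppose that the functions \eqref{eq:fr} belong to $\LL$ for $j\ge J_0$. Then the following are equivalent.
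\begin{enumerate}[{\rm(i)}]
\item $\mathsf{FS}_J(\Psi,\mathcal Q)$ is a tight frame for $\LL$ for every $J\ge J_0$.
\item For every $f\in\LL$, $\sum_k\ip f{\varphi_{j,k}}\varphi_{j,k}\to f$ in $\LL$, and
\[
\sum_k\ip f{\varphi_{j+1,k}}\varphi_{j+1,k}=\sum_k\ip f{\varphi_{j,k}}\varphi_{j,k}+\sum_{n,k}\ip f{\psi^n_{j,k}}\psi^n_{j,k},\qquad j\ge J_0.
\]
\item For every $f\in\LL$, $\sum_k|\ip f{\varphi_{j,k}}|^2\to\|f\|^2$, and
\[
\sum_k|\ip f{\varphi_{j+1,k}}|^2=\sum_k|\ip f{\varphi_{j,k}}|^2+\sum_{n,k}|\ip f{\psi^n_{j,k}}|^2,\qquad j\ge J_0.
\]
\item At every pair $(\ell,\ell')$, $A_jU_j\to\dl$, and
\[
A_jU_j=(A_{j+1}-B_j)\,U_{j+1},\qquad j\ge J_0.
\]
\item At every pair $(\ell,\ell')$, $A_jU_j\to\dl$, and
\[
\sa_jU_{j-1}+\sbb_jU_j=U_j\qquad\text{whenever $j\ge J_0+1$ and $A_j\ne0$}.
\]
\end{enumerate}
In particular, if
\begin{equation}\label{eq:exact}
U_j=\dl\qquad\text{whenever $j\ge J_0$ and $A_j\neq0$},
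\end{equation}
then {\rm(iv)} and {\rm(v)} reduce to {\rm(iv)} and {\rm(v)} of Theorem~{\rm\ref{thm:cont}}.
\end{theorem}

\begin{proof}
(i)$\Longleftrightarrow$(ii)$\Longleftrightarrow$(iii)$\Longleftrightarrow$(iv). Take the finite families $F_j=\{\varphi_{j,k}\}_k$ and $G_j=\{\psi^n_{j,k}\}_{n,k}$ in \eqref{eq:PR}. Reading off the Fourier coefficients from \eqref{eq:cfr} and \eqref{eq:fr}, and using $|\sqrt\omega|^2=|\omega|$, we get
\[
\ip{P_ju_\ell}{u_{\ell'}}=\sum_k\ip{u_\ell}{\varphi_{j,k}}\ip{\varphi_{j,k}}{u_{\ell'}}=A_jU_j,
\qquad\text{and likewise}\qquad
\ip{R_ju_\ell}{u_{\ell'}}=B_jU_{j+1}.
\]
Thus (i)--(iv) are the four statements of Lemma~\ref{lem:tel}.

(iv)$\Longleftrightarrow$(v). By \eqref{eq:AB}, for $j\ge J_0+1$,
\[
(A_j-B_{j-1})U_j-A_{j-1}U_{j-1}=A_j\,(U_j-\sa_jU_{j-1}-\sbb_jU_j).
\]

For the last assertion, \eqref{eq:AB} shows that $A_{j+1}\ne0$ wherever $B_j\ne0$, and that $A_{j-1}\ne0$ wherever $\sa_jA_j\ne0$. Under \eqref{eq:exact}, every $U$ that occurs with a nonzero coefficient in (iv) or (v) may therefore be replaced by $\dl$. The resulting conditions are trivial for $\ell\ne\ell'$, and for $\ell=\ell'$ they are those of Theorem~\ref{thm:cont}.
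\end{proof}

\begin{remark}[Square integrability]
Conditions (iv) and (v) make sense without the hypothesis that the framelets lie in $\LL$, and they imply it. Indeed, define the columns $c_\ell$ from the formal coefficients in \eqref{eq:cfr} and \eqref{eq:fr}. By (iv) and \eqref{eq:tel} they are orthonormal. In the proof of Lemma~\ref{lem:col}, $T^*e_g$ is then a function of norm at most one whose Fourier coefficients are those prescribed for $g$. So once (iv) or (v) is verified, no eigenfunction bounds and no decay of $\wh\alpha$ are required.
\end{remark}

\section{Negative weights and examples on the torus}\label{sec:ex}

Let $\widetilde U_j$ be the sum \eqref{eq:U} with $\omega_{j,k}$ in place of $|\omega_{j,k}|$. Write (iv$'$) for condition (iv) of Theorem~\ref{thm:main} with $\widetilde U_j$ in place of $U_j$. This is the condition stated in \cite{WZ}. The next result shows that, in the presence of a negative weight, (i) and (iv$'$) can agree only by both being false.

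\begin{proposition}\label{prop:sign}
If {\rm(i)} of Theorem~{\rm\ref{thm:main}} and {\rm(iv$'$)} both hold, then all weights are nonnegative.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}, (iv) holds as well. At $(\ell,\ell')=(0,0)$ the numbers $A_j=A\ge0$ and $B_j=B\ge0$ do not depend on $j$, and $A>0$ since $AU_j\to1$. At this pair, $d_j:=U_j-\widetilde U_j=\sum_k(|\omega_{j,k}|-\omega_{j,k})\ge0$. Subtracting (iv$'$) from (iv) gives
\[
Ad_j\to0,\qquad Ad_j=(A-B)d_{j+1}\le Ad_{j+1}.
\]
A nonnegative nondecreasing sequence with limit zero vanishes identically, so every $d_j$ is zero.
\end{proof}

Both examples below modify the following system. Let $\M=\R^2/\Z^2$, with $u_m(x)=e^{2\pi i m\cdot x}$ and $\lambda_m=|m|$ for $m\in\Z^2$, listed by increasing $|m|$. Take $J_0=0$ and $r=1$. Choose a smooth, even, $1$-periodic real function $\theta$ with $\theta(\xi)=0$ for $|\xi|\le\frac18$ and $\theta(\xi)=\frac\pi2$ for $\frac14\le|\xi|\le\frac12$. Set
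\[
\wh a=\cos\theta,\qquad \wh{b^1}=\sin\theta,\qquad
\wh\alpha(\xi)=\begin{cases}\wh a(\xi/2),&|\xi|\le\frac12,\\ 0,&|\xi|>\frac12,\end{cases}
\qquad \wh{\beta^1}(2\xi)=\wh{b^1}(\xi)\wh\alpha(\xi).
\]
Then $\wh\alpha$ and $\wh{\beta^1}$ are smooth with compact support, $\wh\alpha=1$ on $[-\frac14,\frac14]$, and \eqref{eq:ref} holds.

Let $Q_j$ be the grid $2^{-j}\Z^2/\Z^2$ with equal weights $4^{-j}$. Then $U_j(m,m')$ is $1$ if $m-m'\in2^j\Z^2$ and is $0$ otherwise. If $A_j(m,m')\ne0$, then $|m|,|m'|<2^{j-1}$, so \eqref{eq:exact} holds. Since $\cos^2\theta+\sin^2\theta=1$, condition (v) of Theorem~\ref{thm:cont} holds. Hence so do all the conditions of Theorem~\ref{thm:main}.

\begin{example}[Negative weights]\label{ex:sign}
Change the sign of one weight. This multiplies some framelets by constants of modulus one, so (i) still holds. By Proposition~\ref{prop:sign}, (iv$'$) fails.

Alternatively, replace $Q_0$ by two nodes with weights $2$ and $-1$. The rule $Q_0$ enters (iv$'$) only through $A_0\widetilde U_0$. This is unchanged, because $A_0$ vanishes except at $m=m'=0$ and the weights still sum to one. So (iv$'$) holds. But $\sum_k|\ip{u_0}{\varphi_{0,k}}|^2=3>\|u_0\|^2$, so (i) fails. Thus neither of (i) and (iv$'$) implies the other.
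\end{example}

\begin{example}[The limit conditions alone]\label{ex:limit}
Return to the positive rules, and add to each $Q_j$ the node $z=(\frac13,\frac13)$ with weight $2^{-j}$. Each entry of $U_j$ changes by at most $2^{-j}$, so $A_jU_j\to\delta_{m,m'}$ still holds. The new framelet $g_j=2^{-j/2}\varphi_{j,z}$ satisfies
\[
\|g_j\|^2\ge2^{-j}\,\#\{m\in\Z^2:|m|\le2^{j-2}\}\longrightarrow\infty .
\]
By the uniform boundedness principle, $\ip f{g_j}$ is unbounded for some $f\in\LL$. For this $f$ the limit condition in (iii) fails. So the limit condition in (iv) does not imply the one in (iii), even for positive weights. The two-scale identity has to be used together with it, as in \eqref{eq:tel}.
\end{example}

\section{Final remarks}\label{sec:final}

\begin{enumerate}[1)]
\item The proofs of Theorems~\ref{thm:cont} and~\ref{thm:main} use no geometry. They apply to any measure space whose $L_2$ space has a countable orthonormal basis, and to any real numbers $\lambda_\ell$. The dyadic scaling and the filter bank enter only through \eqref{eq:AB}.

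\item One can retain the signs of the weights by placing $\omega_{j,k}$ entirely on the synthesis side, as suggested in the final remarks of \cite{WZ}. The analysis and synthesis families then differ, and the question becomes one about dual frames. Lemma~\ref{lem:col} does not apply to that question, and we make no claim about it.
\end{enumerate}

\end{document}
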